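# Tangles and hierarchical clustering: short proofs via algebras of sets

Claude

*Autonomous unpublished manuscript*

## Abstract

Fluck proved that the tangles of the maximum linkage function of a finite metric space correspond to its single linkage clusters. She also showed, with one direction due to Bowler, that dendrograms are equivalent to maximum-submodular connectivity functions, and she proved tangle–decomposition duality for these functions. We give short, self-contained proofs of all three theorems. They rest on one observation: the sets of order less than $k$ are exactly the unions of blocks of a partition. No ultrametrics, pre-decompositions or general duality theorems are needed.

## 1. The theorems

Throughout, $U$ is a finite nonempty set and $\overline X=U\setminus X$. The subsets $\emptyset$ and $U$ are *trivial*. We use the conventions $\min\emptyset=\infty$ and $e^{-\infty}=0$. The definitions follow Fluck [F22]. All numbering and comparisons refer to the arXiv version of that paper.

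### Tangles

A function $\kappa\colon 2^U\to\mathbb R$ is a *maximum-submodular connectivity function* if $\kappa(\emptyset)=0$ and, for all $X,Y\subseteq U$,
$$\kappa(X)=\kappa(\overline X),\qquad \max\{\kappa(X\cap Y),\kappa(X\cup Y)\}\le\max\{\kappa(X),\kappa(Y)\}.$$

For any $\kappa$ with $\kappa(X)=\kappa(\overline X)$, write
$$\mathcal S_k=\{X\subseteq U:\kappa(X)<k\},\qquad \mathcal T_k(B)=\{X\in\mathcal S_k:B\subseteq X\}.$$
A *tangle of order* $k\ge0$ is a family $\mathcal T\subseteq\mathcal S_k$ such that:

- **(T1)** for every $X\in\mathcal S_k$, we have $X\in\mathcal T$ or $\overline X\in\mathcal T$;
- **(T2)** any three members of $\mathcal T$, not necessarily distinct, have a common element;
- **(T3)** no member of $\mathcal T$ is a singleton.

### Dendrograms

A *dendrogram* assigns to each $r\ge0$ a partition $\theta(r)$ of $U$ such that:

- **(D1)** $\theta(0)$ is the partition into singletons;
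- **(D2)** $\theta(r)=\{U\}$ for all sufficiently large $r$;
- **(D3)** $\theta(r)$ refines $\theta(s)$ whenever $r\le s$;
- **(D4)** for each $r$ there is $\varepsilon>0$ such that $\theta$ is constant on $[r,r+\varepsilon]$.

The function $\kappa$ and the dendrogram $\theta$ are *equivalent* if both of the following hold.

1. For every $r\ge0$ and every $B\in\theta(r)$ with $|B|>1$, the family $\mathcal T_{e^{-r}}(B)$ is a tangle of order $e^{-r}$.
2. Every tangle of order $k>0$ equals $\mathcal T_k(B)$ for some $B\in\theta(-\ln k)$ with $|B|>1$.

### Single linkage

Let $d$ be a metric on $U$, and put $d(X,Y)=\min\{d(x,y):x\in X,\ y\in Y\}$. The *maximum linkage function* is
$$\delta_d(X)=e^{-d(X,\overline X)}.$$

Single linkage clustering starts with $R_0=0$ and the partition $\Theta_0$ into singletons. While $\Theta_i\neq\{U\}$, let $R_{i+1}$ be the least distance between distinct blocks of $\Theta_i$. Form $\Theta_{i+1}$ by merging all blocks joined by a chain of blocks with consecutive distances at most $R_{i+1}$.

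Distinct blocks of $\Theta_i$ are at distance greater than $R_i$, so $R_0<R_1<\cdots$. The *single linkage dendrogram* is $\theta_d(r)=\Theta_i$, where $i$ is the largest index with $R_i\le r$.

The main theorem of [F22] and its extension to all dendrograms are as follows.

**Theorem A** ([F22, Theorems 1.2 and 5.6]). *For every metric $d$ on $U$, the function $\delta_d$ and the dendrogram $\theta_d$ are equivalent.*

**Theorem B** ([F22, Theorem 5.8]). *Let $\mathcal K$ be the set of maximum-submodular connectivity functions with $0<\kappa(X)<1$ for all nontrivial $X$. Every dendrogram is equivalent to some $\kappa\in\mathcal K$, and every $\kappa\in\mathcal K$ is equivalent to some dendrogram.*

### Decompositions

A *decomposition* of $U$ is a finite tree, with all degrees 1 or 3, whose leaves are labelled by pairwise disjoint sets with union $U$. The labels are called *atoms* and may be empty. Each directed edge *displays* the union of the atoms towards which it points. (Decompositions are defined in [F22, §2] through the displayed sets, and this equivalent description is noted there.)

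The *width* of a decomposition is the largest value of $\kappa$ on a displayed set. A decomposition is *over* a family $\mathcal A$ if all its atoms lie in $\mathcal A$. It is a *branch decomposition* if all its atoms are singletons.

**Theorem C** ([F22, Theorem 4.2 and Corollary 4.3]). *Let $\kappa$ be a maximum-submodular connectivity function.*

1. *Let $k\ge 0$, and let $\mathcal A\subseteq2^U$ contain all singletons and be closed under taking subsets. There is a decomposition over $\mathcal A$ of width less than $k$ if and only if no tangle of order $k$ is disjoint from $\mathcal A$.*
2. *If $|U|\ge2$, so that branch decompositions exist, then their least width equals the largest order of a tangle.*

## 2. Previous proofs and what is new

Tangles and their duality with branch decompositions originate with Robertson and Seymour [RS91]. The single linkage correspondence and the duality for maximum-submodular functions first appeared in [F19]. Theorem B appears in [F22], where its second half is credited to Nathan Bowler. The simplest earlier proofs I know are those of [F22].

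- **Theorem A.** A case analysis shows that $\delta_d$ is maximum-submodular. Tangles are then located in the components of an auxiliary graph defined by minimum cuts, using a contradiction argument with two iterative constructions. A result of Carlsson and Mémoli [CM10] identifies these components with clusters.
- **Theorem B.** One direction uses the correspondence between dendrograms and ultrametrics and the fact that single linkage fixes ultrametrics, both from [CM10]. The other constructs an ultrametric $u$ and proves that $\kappa=\delta_u$. Both then apply Theorem A.
- **Theorem C.** Following Grohe [G16], an exactness lemma turns pre-decompositions into decompositions. An induction that enlarges $\mathcal A$ then glues copies of one tree onto another.

There are also much more general duality theorems [DO21, DEW18, BD26]. Their proofs use shifting of separations or tangle structure trees.

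For a partition $P$ of $U$, let $\langle P\rangle$ be the family of all unions of blocks of $P$, including $\emptyset$. The blocks are the minimal nonempty members of $\langle P\rangle$, so $\langle P\rangle$ determines $P$. Moreover, $P$ refines $Q$ if and only if $\langle P\rangle\supseteq\langle Q\rangle$. Say that $\kappa$ *matches* $\theta$ if
$$\mathcal S_{e^{-r}}=\langle\theta(r)\rangle\qquad\text{for all }r\ge0. \tag{$*$}$$

**The contribution of this paper is a simpler proof of Theorems A, B and C.** We describe all sets of low order at once, as in $(*)$, and read off the tangles and decompositions. Theorem A then needs one short lemma and does not use maximum-submodularity. Theorems B and C need one more lemma. No outside result is invoked. The proofs also give three sharper statements:

- Matching is a bijection between $\mathcal K$ and the dendrograms. This bijection is implicit in the ultrametric constructions of [F22].
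- For $k>0$, both sides of Theorem C(1) say that the blocks of one explicit partition lie in $\mathcal A$.
- Every branch decomposition has the same width, namely $\max_{x\in U}\kappa(\{x\})$.

The ingredients are classical. Lemma 1 adapts the proof that ultrafilters of a finite Boolean algebra are principal; see [D15] for another connection between tangles and ultrafilters. Lemma 2 is the standard description of a finite algebra of sets. The proof of Theorem A verifies a cut form of the usual threshold description of single linkage [CM10]. Closure under intersections and unions is already used within the arguments of Fluck and Bowler.

## 3. Proof of Theorem A

**Lemma 1.** *Suppose that $\mathcal S_k=\langle P\rangle$ for a partition $P$ of $U$. Then $B\mapsto\mathcal T_k(B)$ is a bijection from the non-singleton blocks of $P$ to the tangles of order $k$.*

*Proof.* Let $B\in P$ with $|B|>1$. For each $X\in\langle P\rangle$, the block $B$ lies in $X$ or in $\overline X$, so $\mathcal T_k(B)$ satisfies (T1). All its members contain $B$, which gives (T2) and (T3). Its least member is $B$, so the map is injective.

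Conversely, let $\mathcal T$ be a tangle of order $k$. It is nonempty by (T1), so it has an inclusion-minimal member $M$. By (T2), $M$ is nonempty, so it contains a block $B$. The three sets
$$M,\qquad \overline B,\qquad \overline{M\setminus B}$$
lie in $\langle P\rangle$ and have empty intersection. By (T2) and (T1), therefore, $B\in\mathcal T$ or $M\setminus B\in\mathcal T$. Minimality excludes the latter. So $B\in\mathcal T$, and $|B|>1$ by (T3).

Every $X\in\mathcal T$ meets $B$ by (T2), and hence contains $B$. In turn, if $X\in\mathcal T_k(B)$, then $\overline X$ misses $B$, so $\overline X\notin\mathcal T$ and $X\in\mathcal T$ by (T1). Thus $\mathcal T=\mathcal T_k(B)$. ∎

It follows that **if $\kappa$ matches $\theta$, then they are equivalent.** For $0<k\le1$, apply Lemma 1 with $P=\theta(-\ln k)$. For $k>1$ we have $\mathcal S_k\supseteq\mathcal S_1=\langle\theta(0)\rangle=2^U$, so by Lemma 1 there are no tangles of order $k$.

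**Proof of Theorem A.** We show that $\delta_d$ matches $\theta_d$. Fix $r\ge0$, and let $i$ be the largest index with $R_i\le r$. Condition $(*)$ reads
$$d(X,\overline X)>r\iff X\in\langle\Theta_i\rangle .$$
Both sides hold for trivial $X$, so let $X$ be nontrivial.

Suppose that $d(X,\overline X)>r$. Initially $X$ is a union of blocks of $\Theta_0$. The first $i$ steps merge only along links of length at most $r$, and no such link joins a block inside $X$ to a block outside $X$. Hence $X\in\langle\Theta_i\rangle$.

Conversely, if $X\in\langle\Theta_i\rangle$, then $\Theta_i\ne\{U\}$ and $d(X,\overline X)\ge R_{i+1}>r$. ∎

## 4. Proof of Theorem B

**Lemma 2.** *If $\kappa$ is a maximum-submodular connectivity function and $k>0$, then $\mathcal S_k=\langle P_k\rangle$ for a partition $P_k$ of $U$.*

*Proof.* By the definition of such functions, $\mathcal S_k$ contains $\emptyset$ and is closed under complements, intersections and unions. Put two points in the same block of $P_k$ when they belong to exactly the same members of $\mathcal S_k$. Then $\mathcal S_k\subseteq\langle P_k\rangle$.

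By closure under complements, the block of a point $x$ is the intersection of all members of $\mathcal S_k$ containing $x$. So every block lies in $\mathcal S_k$, and hence so does every union of blocks. ∎

**Proof of Theorem B.** We show that each $\kappa\in\mathcal K$ matches exactly one dendrogram, and that each dendrogram is matched by exactly one $\kappa\in\mathcal K$.

*From $\kappa$ to $\theta$.* By Lemma 2, the unique solution of $(*)$ is $\theta(r)=P_{e^{-r}}$. The family $\mathcal S_{e^{-r}}$

1. equals $2^U$ at $r=0$, because $\kappa<1$;
2. equals $\{\emptyset,U\}$ for large $r$, because $\kappa$ is positive on nontrivial sets;
3. can only shrink as $r$ grows;
4. is unchanged by a sufficiently small increase of $r$, because each of its finitely many members satisfies a strict inequality $\kappa(X)<e^{-r}$.

These four statements are (D1)–(D4).

*From $\theta$ to $\kappa$.* For $X\subseteq U$, let
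$$I(X)=\{r\ge0:X\in\langle\theta(r)\rangle\}.$$
This set contains $0$ by (D1), is closed downwards by (D3), and has no largest element by (D4). Hence $I(X)=[0,h(X))$ for some $h(X)\in(0,\infty]$. By (D2), $h(X)=\infty$ exactly when $X$ is trivial.

For a function $\kappa$ with values in $[0,1)$, condition $(*)$ says precisely that $\kappa(X)=e^{-h(X)}$ for all $X$. Define $\kappa$ by this formula. It vanishes on the trivial sets and takes values in $(0,1)$ elsewhere. Since each $\langle\theta(r)\rangle$ is closed under complements, intersections and unions,
$$h(\overline X)=h(X),\qquad \min\{h(X\cap Y),h(X\cup Y)\}\ge\min\{h(X),h(Y)\}.$$
Thus $\kappa\in\mathcal K$. ∎

Since $\delta_d$ has values in $[0,1)$ and matches $\theta_d$, this also shows that $\delta_d$ is maximum-submodular.

## 5. Proof of Theorem C

We have $0=\kappa(X\cap\overline X)\le\kappa(X)$ for all $X$. So no decomposition has width less than $0$, and the empty family is a tangle of order $0$. This settles part 1 for $k=0$.

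**Part 1.** Let $k>0$. We show that both statements are equivalent to $P_k\subseteq\mathcal A$.

*Tangles.* By Lemmas 1 and 2, the tangles of order $k$ are the families $\mathcal T_k(B)$ with $B\in P_k$ and $|B|>1$. Such a family has least member $B$. As $\mathcal A$ is closed under subsets, the family meets $\mathcal A$ if and only if $B\in\mathcal A$. Singleton blocks lie in $\mathcal A$ by assumption. Hence every tangle of order $k$ meets $\mathcal A$ if and only if $P_k\subseteq\mathcal A$.

*Decompositions.* Suppose there is a decomposition over $\mathcal A$ of width less than $k$. Its atoms cover $U$. They are displayed sets, so they lie in $\mathcal S_k=\langle P_k\rangle$. Thus every block of $P_k$ is contained in an atom, and so lies in $\mathcal A$.

Conversely, suppose that $P_k\subseteq\mathcal A$. Take any decomposition whose atoms are the blocks of $P_k$. (If $P_k=\{U\}$, take a single edge with atoms $U$ and $\emptyset$.) It is over $\mathcal A$. Every displayed set is a union of blocks, so its width is less than $k$.

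**Part 2.** Put $\mu=\max_{x\in U}\kappa(\{x\})\ge 0$. Every set is a union of singletons, so $\kappa\le\mu$ by maximum-submodularity. A branch decomposition displays every singleton, so its width is exactly $\mu$.

For $k>0$, a tangle of order $k$ exists if and only if $P_k$ has a non-singleton block. This happens if and only if some singleton is missing from $\mathcal S_k$, that is, if and only if $k\le\mu$. A tangle of order $0$ always exists. So the largest order of a tangle is also $\mu$. ∎

## 6. Two remarks on the statements

**Positivity in Theorem B is necessary.** It is assumed in [F22, Theorem 5.8] but omitted from the informal version, [F22, Theorem 1.3]. Let $U=\{a,b,c\}$. Put $\kappa(X)=1/2$ if $X$ contains exactly one of $a$ and $b$, and $\kappa(X)=0$ otherwise. This is a maximum-submodular connectivity function, and $\{\{a,b\},U\}$ is a tangle of every order $k\in(0,1/2]$. But every dendrogram has $\theta(-\ln k)=\{U\}$ for small $k$, and $\mathcal T_k(U)=\{U\}$.

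**Matching is strictly stronger than equivalence.** On $U=\{a,b,c\}$, let $\kappa$ equal $e^{-1}$ on all nontrivial sets. Its only tangle of positive order is $\{U\}$, which occurs exactly at the orders $0<k\le e^{-1}$. It matches the dendrogram that merges all three points at height 1. It is also equivalent to the dendrogram that merges $a$ and $b$ at height 1 and adds $c$ at height 2. So equivalence alone does not determine the dendrogram, whereas $(*)$ does.
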